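\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[algoruled,vlined]{algorithm2e}
\spnewtheorem{obs}{Observation}{\bfseries}{\itshape}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\up}{\mathfrak{u}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}
\title{Stable flows from one number per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the stable flow problem, the vertices of a capacitated network rank their incident edges, and one looks for a flow that no unsaturated walk improves at both of its ends. Cseh and Matuschke proved that an augmenting path algorithm finds such a flow in $\Oh(|V||E|)$ time, with no detour through stable allocations.

We give a simpler proof. Each vertex holds one number, and the flow is read off from these numbers by a formula that rules out blocking walks. The only invariant left to check is flow conservation. The same idea handles lower and upper bounds on the edges in a single run. With dynamic trees this takes $\Oh(|E|\log|V|)$ time, however many edges are restricted.

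Finally, we give a short direct proof that the integral stable multicommodity flow problem is NP-complete, even if all commodities share their terminals, capacities and vertex preferences.
\end{abstract}

\section{Introduction}

A market outcome is called stable if no group of participants would jointly like to deviate from it. Gale and Shapley~\cite{GS62} showed that every two-sided matching market has such an outcome, and that a sequence of proposals and refusals leads to one. Stable flows carry this notion over to markets with intermediaries. The traders are the vertices of a network, each sells as much as it buys, and each has preferences over its suppliers and over its customers. Proposals and refusals still make sense here, but with large capacities they can pass a small amount around a cycle very many times. A polynomial algorithm has to perform such steps together.

\paragraph{Literature review.}
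Building on the supply chain model of Ostrovsky~\cite{Ost08}, Fleiner~\cite{Fle14} defined stable flows and reduced them to stable allocations. The algorithmic work is then done by the methods of Ba\"iou and Balinski~\cite{BB02} or Dean and Munshi~\cite{DM10}, the latter in $\Oh(|E|\log|V|)$ time. Lin and Nguyen~\cite{LN17} treat a more general model through Scarf's lemma and generalized allocations.

We know of two direct polynomial algorithms, both running in $\Oh(|V||E|)$ time. Cseh and Matuschke~\cite{CM19} maintain a flow and two pointers per vertex. They tie these together by four invariants, which are checked against the operations of the algorithm. Karzanov~\cite{Kar22} maintains a preflow, together with active, critical and closed edges, through alternating balancing and pushing phases. He then accelerates this procedure to make it polynomial.

Cseh and Matuschke also find a stable flow within prescribed intervals. They split the edges, transform forced and forbidden edges separately, and solve a sequence of unrestricted instances, relying on Fleiner's Rural Hospitals Theorem. This takes $\Oh(|P||E|\log|V|)$ time, where $P$ is the set of edges whose upper bound is below their capacity. For the multicommodity model of Kir\'aly and Pap~\cite{KP13}, they prove that the existence of an integral solution is NP-complete. A general transformation in three steps then removes most of the commodity-specific data.

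Several of our ingredients are known. Describing a stable outcome by one threshold per agent is familiar from matching markets~\cite{Ada00,AL16}, and two monotone quantities per edge underlie the fixed-point approach~\cite{Fle03,Ost08}. The order in which a vertex treats its edges and the augmentation along pointers are those of~\cite{CM19}. Advancing only coordinates that provably must advance is Garg's method for constrained stable marriage~\cite{Gar18}. Our use of dynamic trees follows the idea of~\cite{DM10}.

\paragraph{Our contribution and structure.}
We make the flow an explicit continuous function of one number per vertex, so that no consistency between a flow and a history of proposals has to be maintained. Definitions are collected in Section~\ref{sec:prel}.
\begin{itemize}
\item Section~\ref{sec:sf} proves the main theorem of~\cite{CM19}, that \emph{a direct augmenting path algorithm finds a stable flow in polynomial time}. The proof consists of three lemmas of a few lines each and uses no outside result. It allows the steps to be taken in any order, and the algorithm of~\cite{CM19} is one such order.
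\item Section~\ref{sec:res} solves the problem with \emph{restricted intervals} by running the same process a little longer. The network is not transformed, the factor $|P|$ disappears, and the Rural Hospitals Theorem becomes a corollary.
\item Section~\ref{sec:multi}, which is independent of the rest, proves the hardness of \emph{integral stable multicommodity flows} directly in the restricted model. We neither use nor reprove the general transformation of~\cite{CM19}.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

We use the model and terminology of~\cite{CM19}. Let $D=(V,E)$ be a directed graph without loops, parallel edges or isolated vertices, and let $c:E\to\mathbb{R}_{\ge0}$ be capacities. There are two \emph{terminals}: a source $s$ that no edge enters and a sink $t$ that no edge leaves. Every other vertex has a strict preference list of its incoming edges and another of its outgoing edges. Arithmetic operations take unit time.

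\begin{definition}[flow]
A \emph{flow} is a function $f$ on $E$ with $0\le f\le c$ whose inflow equals its outflow at every non-terminal vertex.
\end{definition}

\begin{definition}[blocking walk, stable flow]
\label{def:block}
A directed walk with edges $e_1,\dots,e_k$, $k\ge1$, \emph{blocks} a flow $f$ if
\begin{enumerate}
\item it is \emph{unsaturated}: $f(e_i)<c(e_i)$ for all $i$;
\item it \emph{dominates at the start}: the tail of $e_1$ is $s$, or sends flow on an edge that it ranks below $e_1$;
\item it \emph{dominates at the end}: the head of $e_k$ is $t$, or receives flow on an edge that it ranks below $e_k$.
\end{enumerate}
A flow that no walk blocks is \emph{stable}.
\end{definition}

\begin{problem}\textsc{sf}\\
\textsf{Input:} a network $(D,c)$ with preference lists.\\
\textsf{Task:} find a stable flow.
\end{problem}

In Sections~\ref{sec:sf} and~\ref{sec:res} we treat $s$ and $t$ as a single vertex $z$, except when speaking of blocking walks. Then $s$-$t$-paths become cycles, an edge $st$ becomes a loop, and a flow is conserved at every vertex, including~$z$.

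\section{A polynomial-time algorithm for stable flows}
\label{sec:sf}

\subsection{Our algorithm}

\paragraph{Schedules and states.}
Each edge $e$ has an \emph{offer} $x(e)$, which is set by its tail and starts at $0$, and a \emph{limit} $y(e)$, which is set by its head and starts at $c(e)$. Each non-terminal vertex has the following fixed \emph{schedule}.
\begin{enumerate}
\item Raise the offers of the outgoing edges continuously to their capacities, one edge after the other, from best to worst.
\item Then lower the limits of the incoming edges continuously to zero, one edge after the other, from worst to best.
\end{enumerate}
The schedule of $z$ consists of part~1 alone, in any fixed order.

The \emph{position} $p(v)$ says how far $v$ has got in its schedule, measured by the total amount raised and lowered. A \emph{state} $p$ is any choice of a position for each vertex. It determines offers $x_p$ and limits $y_p$, and we define
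\[
f_p(e):=\min\{x_p(e),\,y_p(e)\}.
\]
We drop the subscript when the state is clear. The state is \emph{balanced} if $f_p$ is a flow.

\paragraph{Pointers.}
A vertex at the end of its schedule is \emph{finished}. Any other vertex has a \emph{current edge} $e$, whose offer or limit it changes next. It is \emph{active} if this change affects $f(e)$, that is, if
\[
\text{it raises $x(e)$ and $x(e)<y(e)$,}\qquad\text{or}\qquad
\text{it lowers $y(e)$ and $x(e)\ge y(e)$.}
\]
An unfinished vertex that is not active is \emph{idle}. An active vertex \emph{points} along its current edge to the other end. The two displayed conditions exclude each other, which gives the following.

\begin{obs}
\label{obs:one}
No edge carries two pointers.
\end{obs}

\paragraph{Moves.}
Let $C$ be a single idle vertex or the vertex set of a cycle of pointers. A \emph{move} advances the vertices of $C$ at equal speed until, for some edge $e$, one of the inequalities
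\begin{equation}
\label{eq:one}
x(e)<c(e),\qquad 0<y(e),\qquad x(e)<y(e)
\end{equation}
turns from true to false. This happens at the latest when a vertex of $C$ completes its current edge. The truth values of~\eqref{eq:one} determine all current edges and pointers, so these do not change before the move ends.

\begin{algorithm}[ht]
\caption{Stable flow}
\label{alg:sf}
Set $p:=0$.\\
\While{$z$ is not finished}{perform any move.}
\Return $f_p$
\end{algorithm}

\subsection{Example run of the algorithm}

We borrow the instance used in~\cite{CM19}. The edges $sv$ and $vw$ have capacity~$2$, and the edges $sw$, $vt$ and $wt$ have capacity~$1$. Vertex $v$ prefers $vw$ to $vt$, vertex $w$ prefers $sw$ to $vw$, and $z$ treats $sv$ before $sw$. The table shows the situation after each move.
\[
\begin{array}{l@{\qquad}c@{\qquad}c}
\text{move} & p \text{ on } (z,v,w) & f \text{ on } (sv,sw,vw,vt,wt)\\ \hline
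\text{cycle } z,v,w & (1,1,1) & (1,0,1,0,1)\\
\text{idle $w$ lowers $y(vw)$ to $1$} & (1,1,2) & (1,0,1,0,1)\\
\text{idle $v$ raises $x(vw)$ to $2$} & (1,2,2) & (1,0,1,0,1)\\
\text{cycle } z,v & (2,3,2) & (2,0,1,1,1)\\
\text{cycle } z,w,v & (3,4,3) & (1,1,0,1,1)
\end{array}
\]

\subsection{Analysis}

The first lemma holds regardless of how the state was reached.

\begin{lemma}
\label{le:stable}
If $p$ is balanced and $z$ is finished, then $f_p$ is stable.
\end{lemma}
\begin{proof}
Take an unsaturated walk that dominates at the start. Its first edge has a full offer, because its tail is $s$ or has already made an offer on a worse edge. An unsaturated edge with a full offer has a lowered limit. Its head is therefore in part~2 of its schedule, and so the next edge has a full offer too. By induction, the last edge has a lowered limit. Hence its head is not $t$, and all worse edges into that head have limit~$0$. The walk does not dominate at the end. \qed
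\end{proof}

\begin{lemma}
\label{le:balance}
A balanced state stays balanced throughout a move.
\end{lemma}
\begin{proof}
An idle vertex does not change $f$. A cycle of pointers uses distinct edges, by Observation~\ref{obs:one}. Advancing it by $\Delta$ thus adds $\Delta$ to $f$ on the edges that it traverses forwards and subtracts $\Delta$ on those that it traverses backwards. This preserves flow conservation. \qed
\end{proof}

\begin{lemma}
\label{le:exists}
If $p$ is balanced and $z$ is not finished, then following the pointers from $z$ leads to an idle vertex or into a cycle.
\end{lemma}
\begin{proof}
Otherwise some vertex points along an edge $e$ to a finished vertex $w\ne z$. All edges into $w$ have limit~$0$, so no flow enters or leaves $w$. But the pointer requires $x(e)<y(e)=0$ if $e$ enters $w$, and $f(e)=y(e)>0$ if $e$ leaves~$w$. Both are impossible. \qed
\end{proof}

\begin{theorem}
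\label{th:sf}
Algorithm~\ref{alg:sf} returns a stable flow after at most $3|E|$ moves. It can be implemented in $\Oh(|V||E|)$ time.
\end{theorem}
\begin{proof}
The state $0$ is balanced. By Lemmas~\ref{le:balance} and~\ref{le:exists}, all later states are balanced, and a move exists until $z$ is finished. Offers only rise and limits only fall, so a false inequality in~\eqref{eq:one} stays false. Hence there are at most $3|E|$ moves. Each can be found as in Lemma~\ref{le:exists} and performed in $\Oh(|V|)$ time. The output is stable by Lemma~\ref{le:stable}. \qed
\end{proof}

If $c$ is integral, then so are the lengths of all moves, and hence so is the output.

\begin{remark}
Theorem~\ref{th:sf} covers the algorithm of~\cite{CM19} itself. Give an edge $e$ the offer $0$, $f(e)$ or $c(e)$ according to whether the proposal pointer of its tail is before, on or past $e$. Give it the limit $c(e)$, $f(e)$ or $0$ according to whether the refusal pointer of its head is before, on or past $e$. Taking a proposal pointer off an unsaturated, hence refused, edge is then the move of an idle vertex. So is putting a refusal pointer on an unsaturated edge. The other pointer updates leave the state unchanged, and each augmentation is the move of a cycle.
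\end{remark}

\section{Stable flows with restricted intervals}
\label{sec:res}

We now prescribe an interval for the flow on each edge. Stability is still defined with respect to the capacities.

\begin{problem}\textsc{sf restricted}\\
\textsf{Input:} an \textsc{sf} instance and bounds $\lo,\up:E\to\mathbb{R}_{\ge0}$.\\
\textsf{Task:} find a stable flow $f$ with $\lo\le f\le\up$, or report that there is none.
\end{problem}

\subsection{Problem simplification}

Call a balanced state $q$ a \emph{solution} if $z$ is finished and $\lo\le f_q\le\up$. By Lemma~\ref{le:stable} and the following converse, it suffices to search for a solution. The partition of the vertices in the proof is in the spirit of Fleiner's customers and vendors~\cite{Fle14}.

\begin{lemma}
\label{le:converse}
Every stable flow $f$ equals $f_q$ for a state $q$ in which $z$ is finished.
\end{lemma}
\begin{proof}
Let $R$ be the set of last vertices of unsaturated walks that dominate at the start. It does not contain $s$, and by stability it does not contain $t$. Let $z$ be finished. Place each non-terminal $v\notin R$ at the earliest position where $x\ge f$ on its outgoing edges; it has then lowered no limit. Place each $v\in R$ at the latest position where $y\ge f$ on its incoming edges; all its offers are then full. This state $q$ satisfies $f_q\ge f$.

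Suppose that $f_q(e)>f(e)$ for some $e=vw$, so that $e$ is unsaturated. If $v\notin R\cup\{s\}$, then $v$ sends flow on an edge worse than $e$, since otherwise it could have stopped at $x(e)=f(e)$. So in every case $e$ is the last edge of an unsaturated walk that dominates at the start, and $w\in R$. Now $w$ receives flow on an edge worse than $e$, since otherwise it could have gone on to $y(e)=f(e)$. Thus the walk blocks $f$, a contradiction. \qed
\end{proof}

\subsection{Our algorithm}

Call a vertex \emph{urgent} if it is the tail of an edge with $f(e)<\lo(e)$ or the head of an edge with $f(e)>\up(e)$. The vertex $z$ is also urgent while it is unfinished. A balanced state is a solution exactly if it has no urgent vertex. From now on, a move also ends as soon as one of the inequalities
\begin{equation}
\label{eq:two}
x(e)<\lo(e),\qquad \up(e)<y(e)
\end{equation}
turns from true to false.

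\begin{algorithm}[ht]
\caption{Stable flow with restricted intervals}
\label{alg:res}
Set $p:=0$.\\
\While{there is an urgent vertex $v$}{
Follow the pointers from $v$.\\
\eIf{they lead to a finished vertex}{\Return ``no solution''}{move the idle vertex or the cycle to which they lead.}
}
\Return $f_p$
\end{algorithm}

\subsection{Analysis}

\begin{lemma}
\label{le:behind}
Let $p$ be a balanced state and $q\ge p$ a solution. Say that $v$ is \emph{behind} if $p(v)<q(v)$. The following hold in the state~$p$.
\begin{enumerate}
\item If $w$ is not behind, then $f_p=f_q$ on all edges at $w$, and $w$ is not urgent.
\item If $v$ is behind and points to $w$, then $w$ is behind.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p(w)=q(w)$. From $p$ to $q$, the edges leaving $w$ keep their offers, so their flow can only fall. The edges entering $w$ keep their limits, so their flow can only rise. Both flows are conserved at $w$, so none of these values changes. As $w$ is not urgent in $q$, it is not urgent in $p$ either.

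Suppose that a vertex that is behind points to this $w$ along $e$. If it raises the offer, then both $x_q(e)$ and $y_q(e)=y_p(e)$ exceed $x_p(e)=f_p(e)$. If it lowers the limit, then $y_q(e)<y_p(e)=f_p(e)$. Either way $f_q(e)\ne f_p(e)$, contradicting the first part. \qed
\end{proof}

\begin{theorem}
\label{th:res}
Algorithm~\ref{alg:res} solves \textsc{sf restricted} with at most $5|E|$ moves, in $\Oh(|V||E|)$ time.
\end{theorem}
\begin{proof}
Each move permanently falsifies an inequality in~\eqref{eq:one} or~\eqref{eq:two}. It takes $\Oh(|V|)$ time, including the update of a list of the edges that violate their bounds. A returned flow respects the bounds and is stable by Lemmas~\ref{le:stable} and~\ref{le:balance}.

Now suppose that some stable flow respects the bounds. By Lemma~\ref{le:converse} there is a solution $q$. We claim that $p\le q$ at all times. Consider a move found from the urgent vertex $v$. Before it ends, the pointers do not change and $v$ stays urgent. Indeed, $f(e)<\lo(e)$ means $x(e)<\lo(e)$ or $y(e)<\lo(e)$, while $f(e)>\up(e)$ means $x(e)>\up(e)$ and $y(e)>\up(e)$. Each of these four conditions either appears in~\eqref{eq:two} or can never turn false, and $z$ can finish only at the end of a move. By Lemma~\ref{le:behind}, all moving vertices are therefore behind as long as $p\le q$ and the move has not ended. So none of them reaches its position in $q$ before the end of the move, and the claim follows.

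A finished vertex cannot be behind. By Lemma~\ref{le:behind}, the pointers from an urgent vertex thus never lead to one, and the algorithm returns a flow. \qed
\end{proof}

\begin{corollary}[Rural Hospitals Theorem, Fleiner~\cite{Fle14}]
All stable flows agree on the edges at $s$ and $t$.
\end{corollary}
\begin{proof}
Take $\lo=0$ and $\up=c$. The final state $p$ satisfies $p\le q$ and $p(z)=q(z)$ for every solution $q$. Apply Lemmas~\ref{le:converse} and~\ref{le:behind}. \qed
\end{proof}

\subsection{A faster implementation}

The dynamic trees of Sleator and Tarjan~\cite{ST83,ST85} maintain a rooted forest on $V$ with a constant number of real labels per vertex. Each of the following operations takes $\Oh(\log|V|)$ amortized time: finding the root of a vertex's tree; linking a root to a vertex of another tree; cutting a vertex from its parent; reading or overwriting a label; and, on the path from a vertex to its root, adding a constant to a label or locating its minimum.

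\begin{theorem}
\textsc{sf restricted}, and hence \textsc{sf}, can be solved in $\Oh(|E|\log|V|)$ time.
\end{theorem}
\begin{proof}
We implement Algorithm~\ref{alg:res}. For each edge we store the truth values of the five strict inequalities~\eqref{eq:one} and~\eqref{eq:two}, and of the two weak inequalities $x(e)\le\up(e)$ and $\lo(e)\le y(e)$. These values change only from true to false. They determine the current edges, the pointers and the list of violating edges.

The forest consists of some of the pointers, initially none. A vertex $v$ has three labels. The first is $p(v)$, from which its offers and limits are obtained using precomputed sums of capacities. For the other two, consider the true inequalities that contain the offer or limit that $v$ changes next. Let $\sigma(v)$ be the least slack of a strict one and $\tau(v)$ the least slack of a weak one. If there is none, the label is $\infty$, represented by a sufficiently large number.

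To follow the pointers from $v$, find the root $w$ of its tree. If $w$ points into another tree, link it and repeat. In the end, $w$ is finished, or idle, or points to a vertex $w'$ of its own tree. In the last two cases the set $C$ to be moved is $\{w\}$ or the tree path from $w'$ to $w$. The length of the move is $\Delta=\min_C\sigma$. On $C$, add $\Delta$ to $p$ and subtract it from $\sigma$ and $\tau$.

The edges that have lost an inequality are exactly those just changed by a vertex of $C$ that now has $\sigma=0$ or $\tau<0$. Collect them by repeated minimum queries, setting $\sigma$ and $\tau$ to $\infty$ at each vertex found. Update the truth values of the collected edges and the list of violating edges. Then cut both ends of each collected edge from their parents, if any, and recompute their current edges and labels. All other pointers are unchanged. All other labels are correct as well: by Observation~\ref{obs:one}, the current edge of a vertex is changed from its other end only in the move of an idle vertex, and that edge is then collected.

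Each edge is collected at most seven times. So there are $\Oh(|E|)$ cuts, at most $|V|$ more links than cuts, and $\Oh(|E|)$ tree operations in total. Current edges are maintained by one pass through each schedule. \qed
\end{proof}

\section{Stable multicommodity flows}
\label{sec:multi}

\subsection{Problem definition}

In the model of Kir\'aly and Pap~\cite{KP13}, several commodities use one network $(D,c)$. Commodity $i$ has its own terminals, capacities $c^i$ and vertex preferences. In addition, each edge ranks the commodities strictly. A \emph{multicommodity flow} consists of a flow $f^i\le c^i$ for each commodity, such that $\sum_i f^i\le c$.

\begin{definition}[stable multicommodity flow]
A walk \emph{blocks for commodity~$i$} if it blocks $f^i$ in the sense of Definition~\ref{def:block}, with the data of commodity $i$, and each of its edges with $\sum_j f^j(e)=c(e)$ carries a commodity that it ranks below $i$. A multicommodity flow is \emph{stable} if no walk blocks for any commodity.
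\end{definition}

\begin{problem}\textsc{ismf}\\
\textsf{Input:} a multicommodity network with vertex and edge preferences.\\
\textsf{Question:} does it have an integral stable multicommodity flow?
\end{problem}

\subsection{Integral stable multicommodity flows}

A \emph{kernel} of a loopless digraph is an independent set $K$ such that every node outside $K$ has an arc into $K$. Chv\'atal~\cite{Chv73} showed that deciding whether a kernel exists is NP-complete. We recall his reduction from \textsc{3-sat}. Join the two literals of each variable by arcs in both directions. For each clause, take a directed triangle whose nodes all have arcs to the literals of the clause. A kernel contains exactly one literal of each variable. Since a directed triangle has no kernel, these literals must meet every clause, and any such choice of literals is a kernel.

As in the examples of~\cite{CM19,KP13}, we confine each commodity to a single route. The connection between kernels and preference systems of this kind is well known~\cite{AF03}. The point here is that the confinement needs no commodity-specific capacities.

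\begin{theorem}
\textsc{ismf} is NP-complete, even if all commodities have the same terminals and vertex preferences, $c^i=c=1$ on every edge, and $D$ is acyclic.
\end{theorem}
\begin{proof}
Stability can be checked by one graph search per commodity, so \textsc{ismf} is in NP. Given a loopless digraph, replace each arc $ij$ by a path $i\to g\to h\to j$ with two new nodes, and call the result $G$. In a kernel of $G$, the node $h$ is present exactly if $j$ is absent, and $g$ exactly if $j$ is present. So $G$ has a kernel if and only if the given digraph has one.

\emph{Construction.} The commodities are the nodes of $G$. For each arc $ij$ of $G$, take an edge $e_{ij}$ on two new vertices that prefers $j$ to $i$. For each node $i$, use new edges to string the edges of all arcs at $i$ into a path $P_i$, from a new vertex $a_i$ to a new vertex $b_i$. The order is arbitrary, except that for subdivision nodes $g,h$ as above, $e_{gh}$ comes first on both $P_g$ and $P_h$. Let $H$ be the union of these paths.

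The paths of the original nodes are disjoint, and a walk in $H$ can leave one of them only by stepping to the final vertex of another path. A walk from $a_g$ passes $e_{gh}$ and then joins $P_i$ at $e_{ig}$ or $P_j$ at $e_{hj}$, while $b_g$ is entered only from $e_{ig}$. The case of $h$ is symmetric. Hence $H$ is acyclic, and for every node $i$ of $G$, the only $a_i$-$b_i$-path in $H$ is~$P_i$.

To obtain $D$, add terminals $s,t$ and, for each $i$, the edges $sa_i$, $a_it$, $sb_i$ and $b_it$, all of which rank $i$ first. The vertices $a_i$ and $b_i$ prefer their edge of $P_i$ to $a_it$ and $sb_i$, respectively. All capacities are~$1$. The remaining preferences are arbitrary, with the same vertex lists for all commodities.

\emph{Candidate flows.} In an integral stable flow, $sa_i$ carries commodity $i$. Otherwise $a_it$ does not carry $i$ either, and $\langle s,a_i,t\rangle$ blocks for $i$. Symmetrically, $b_it$ carries $i$. So no other commodity passes through $a_i$ or $b_i$. Besides $sa_i$ and $b_it$, commodity $i$ therefore uses either exactly $P_i$ or exactly $a_it$ and $sb_i$. Write $f_K$ for the assignment of this form in which $K$ is the set of commodities that use their paths. It respects the capacities if and only if $K$ is independent in~$G$.

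\emph{Stability.} Let $K$ be independent and let $W$ block $f_K$ for commodity $i$. It avoids all edges $sa_j$ and $b_jt$, which are filled by their first choices. So it could use $a_jt$ only as its first edge and $sb_j$ only as its last, and there they do not dominate. Thus $W$ lies in $H$. Commodity $i$ flows through both ends of $W$, so these lie on $P_i$, and by uniqueness $W$ is a subpath of $P_i$. As $W$ is unsaturated for $f^i$, we have $i\notin K$. Then commodity $i$ meets $H$ only in $a_i$ and $b_i$, so $W=P_i$.

For $i\notin K$, the path $P_i$ dominates at both ends. It blocks unless one of its edges carries a commodity that it prefers to $i$, that is, unless $G$ has an arc $ij$ with $j\in K$. Hence $f_K$ is stable if and only if $K$ is a kernel. \qed
\end{proof}

\section{Conclusion and open problems}

The stable flows are exactly the flows $\min\{x_p,y_p\}$ of balanced states in which $z$ is finished. With this description, finding one, with or without bounds, only requires advancing the vertices so that conservation is kept.

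Two questions remain. Can the bound $\Oh(|E|\log|V|)$ be reached without dynamic trees? And since our reduction uses one commodity per node, what is the complexity of \textsc{ismf} for two commodities?

\begin{thebibliography}{99}

\bibitem{Ada00} Adachi, H.: On a characterization of stable matchings. Economics Letters 68, 43--49 (2000)

\bibitem{AF03} Aharoni, R., Fleiner, T.: On a lemma of Scarf. Journal of Combinatorial Theory, Series B 87, 72--80 (2003)

\bibitem{AL16} Azevedo, E.M., Leshno, J.D.: A supply and demand framework for two-sided matching markets. Journal of Political Economy 124, 1235--1268 (2016)

\bibitem{BB02} Ba\"iou, M., Balinski, M.: The stable allocation (or ordinal transportation) problem. Mathematics of Operations Research 27, 485--503 (2002)

\bibitem{Chv73} Chv\'atal, V.: On the computational complexity of finding a kernel. Report CRM-300, Universit\'e de Montr\'eal (1973)

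\bibitem{CM19} Cseh, \'A., Matuschke, J.: New and simple algorithms for stable flow problems. Algorithmica 81, 2557--2591 (2019). arXiv:1309.3701

\bibitem{DM10} Dean, B.C., Munshi, S.: Faster algorithms for stable allocation problems. Algorithmica 58, 59--81 (2010)

\bibitem{Fle03} Fleiner, T.: A fixed-point approach to stable matchings and some applications. Mathematics of Operations Research 28, 103--126 (2003)

\bibitem{Fle14} Fleiner, T.: On stable matchings and flows. Algorithms 7, 1--14 (2014)

\bibitem{GS62} Gale, D., Shapley, L.S.: College admissions and the stability of marriage. American Mathematical Monthly 69, 9--15 (1962)

\bibitem{Gar18} Garg, V.K.: Applying predicate detection to the constrained optimization problems. arXiv:1812.10431 (2018)

\bibitem{Kar22} Karzanov, A.V.: On stable flows and preflows. arXiv:2209.00614 (2022)

\bibitem{KP13} Kir\'aly, T., Pap, J.: Stable multicommodity flows. Algorithms 6, 161--168 (2013)

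\bibitem{LN17} Lin, Y.S., Nguyen, T.: On variants of network flow stability. arXiv:1710.03091 (2017)

\bibitem{Ost08} Ostrovsky, M.: Stability in supply chain networks. American Economic Review 98, 897--923 (2008)

\bibitem{ST83} Sleator, D.D., Tarjan, R.E.: A data structure for dynamic trees. Journal of Computer and System Sciences 26, 362--391 (1983)

\bibitem{ST85} Sleator, D.D., Tarjan, R.E.: Self-adjusting binary search trees. Journal of the ACM 32, 652--686 (1985)

\end{thebibliography}
\end{document}
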